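\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1_{[0,T]}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title[DKG in two space dimensions]{Global well-posedness of the 2D
Dirac-Klein-Gordon system below the charge norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Dirac-Klein-Gordon system in two space dimensions is globally
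well-posed, for data of any size, in the whole range of Sobolev spaces where
D'Ancona, Foschi and Selberg proved local well-posedness. The spinor may thus lie
in $H^s$ for any $s>-1/5$, whereas earlier large data results require $s\ge0$. The
proof uses the $I$-method, but the almost conserved quantity is the flux of the
smoothed charge through all spacelike and null planes. Together with the null
structure and a bilinear restriction estimate for the cone, this flux controls
both the scalar field and the low frequencies of the spinor.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Dirac-Klein-Gordon system (DKG) in two space
dimensions,
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
&-i(\partial_t+\alpha\cdot\nabla)\psi+M\beta\psi=\phi\beta\psi,\\
&(\partial_t^2-\Delta+m^2)\phi=\ip{\beta\psi}{\psi},
\end{aligned}
\right.
\end{equation}
with data
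\begin{equation}\label{data}
\psi(0)=\psi_0\in H^s,\qquad \phi(0)=\phi_0\in H^r,\qquad
\partial_t\phi(0)=\phi_1\in H^{r-1}.
\end{equation}
The unknowns are a spinor $\psi:\R^{1+2}\to\C^2$ and a real scalar field $\phi$.
The masses satisfy $M,m\ge0$, the inner product on $\C^2$ is $\ip{u}{w}=w^*u$, and
$$
\alpha^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
We abbreviate
$\norm{\phi[t]}_{H^r}=\norm{\phi(t)}_{H^r}+\norm{\partial_t\phi(t)}_{H^{r-1}}$.

We ask for which $(s,r)$ solutions of arbitrary size exist for all time. The
energy of DKG has no sign, so the conserved quantity at our disposal is the charge
$\norm{\psi(t)}_{L^2}^2$. Table \ref{table} lists results on local and global
well-posedness (LWP and GWP).

\begin{table}[h]
\caption{DKG in 2d with large data in $H^s\times H^r\times H^{r-1}$.}\label{table}
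\def\arraystretch{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & & $s$ & $r$\\
\hline\hline
Bournaveas \cite{B}, 2001 & LWP & $s>1/8$ & $s+5/8$\\
\hline
D'Ancona, Foschi, Selberg \cite{DFS2}, 2007 & LWP & $s>-1/5$ & as in \eqref{region}\\
\hline
Gr\"unrock, Pecher \cite{GP}, 2010 & GWP & $s\ge0$ & $s+1/2$\\
\hline
Theorem \ref{main} & GWP & $s>-1/5$ & as in \eqref{region}\\
\hline
\end{tabular}
\end{table}

The local theory reaches below the charge norm. The function spaces in the next
statement are defined in Section \ref{prelim}.

\begin{theorem}[\cite{DFS2}]\label{lwp}
Suppose that
\begin{equation}\label{region}
s>-\frac15,\qquad
\max\Bigl(\frac14+\frac{\abs s}2,\,s\Bigr)<r<
\min\Bigl(\frac34+2s,\,\frac34+\frac{3s}2,\,1+s\Bigr).
\end{equation}
Then \eqref{DKG}, \eqref{data} has a solution on an interval $[0,T]$ whose length
depends continuously on the norm of the data. For $b>1/2$ close to $1/2$, the
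solution belongs to $X^{s,b}(S_T)\times\cH^{r,b}(S_T)$, is unique in that class,
and depends continuously on the data.
\end{theorem}

The proof in \cite{DFS2} is written for $M=m=0$. As noted there, the linear mass
terms do not affect the contraction argument. Gr\"unrock and Pecher combined a
refined local theory with an iteration scheme of Colliander, Holmer and Tzirakis
\cite{CHT} and obtained the following.

\begin{theorem}[\cite{GP}]\label{gp}
If $s\ge0$ and $r=s+1/2$, then \eqref{DKG}, \eqref{data} is GWP. In particular,
data in $H^\infty=\bigcap_kH^k$ have global solutions that are continuous in time
with values in $H^\infty$.
\end{theorem}

To our knowledge Theorem \ref{gp} is still the best global result for large data
in these spaces; see the recent account in \cite[Section 1.1]{Bo}. It leaves open
the whole part $s<0$ of the local range. In one space dimension, global solutions
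below the charge norm were constructed by Selberg \cite{S1} with Bourgain's
high-low method, and then by Tesfahun \cite{T} and Candy \cite{C1} with the
$I$-method. Our result closes the gap between Theorems \ref{lwp} and \ref{gp}.

\begin{theorem}\label{main}
The problem \eqref{DKG}, \eqref{data} is GWP for every $(s,r)$ satisfying
\eqref{region}. In particular it is GWP when
\begin{equation}\label{neg}
-\frac15<s\le0,\qquad \frac14-\frac s2<r<\frac34+2s.
\end{equation}
In the range \eqref{neg} there is moreover a constant $C=C(s,r)$ such that
\begin{equation}\label{poly}
\norm{\psi(t)}_{H^s}+\norm{\phi[t]}_{H^r}\le
C\bigl(1+M+m+\norm{\psi_0}_{H^s}+\norm{\phi[0]}_{H^r}+\abs t\bigr)^C .
\end{equation}
\end{theorem}

Our starting point is Tesfahun's use \cite{T} of the $I$-method of Colliander,
Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. One applies to $\psi$ a multiplier
$I:H^s\to L^2$ that equals the identity below a large frequency $N$. Because $\phi$
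is real, the low frequency interactions cancel in the equation for
$\norm{I\psi}_{L^2}^2$, which is then almost conserved. The field has no
conservation law, so its inhomogeneous part is estimated in terms of the smoothed
charge. That step works in 1d because a product of two $L^2$ functions lies in
$H^{r-1}$ for $r<1/2$. In 2d this holds only for $r<0$, while the local theory
needs $r>1/4$. The iteration of \cite{GP} is no substitute. Its bound for $\phi$ is
exponential in the charge, which now has size $N^{-2s}$, and almost conservation
gains only a power of $N$.

We therefore use more of the conservation law. For any real potential the Dirac
current is divergence free, so its flux through every spacelike or null plane is
at most the charge. We prove almost conservation for all these fluxes at once, and
exploit them in two ways. First, they bound the Fourier transform of
$\ip{\beta\psi}{\psi}$ in $L^2$ along every null line (Lemma \ref{source}). This
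gives a bound for $\phi$ that is linear in the charge and excludes concentration
in narrow sectors. Second, in an interaction with two waves of comparable
frequency, a spinor with bounded flux obeys essentially the same estimate as a
free wave (Lemma \ref{rough}). The low frequencies of $\psi$ thus never have to be
treated perturbatively, and the argument runs on a unit time interval without
subdividing it. This is why no part of the local range is lost.

Several ingredients come from earlier work. The null structure is that of
\cite{DFS1}. Charge identities along characteristics are classical in 1d \cite{D}.
Plane wave decompositions and norms on null planes are due to Tataru \cite{Tat},
and were used for small solutions of Dirac equations in \cite{BH,BC}; see also
\cite{Li} for a balance law approach to free Dirac waves. Angular decomposition
followed by Lorentz rescaling is a standard way to apply bilinear restriction
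estimates \cite{W,Tao,LV}, and such estimates were applied to DKG in 3d in
\cite{CH}. Lemma \ref{highhigh} is an angularly localized variant of $L^2$
estimates in \cite{DFS2,S2}.

Section \ref{prelim} introduces the notation and the flux norm, and Section
\ref{est} collects the linear and bilinear estimates. In Section \ref{Imethod} we
state two key lemmas and deduce the almost conservation law. Theorem \ref{main} is
proved in Section \ref{proofmain}, the key lemmas in Sections \ref{prooffield} and
\ref{proofsmooth}, and the two longer bilinear estimates in Sections
\ref{proofrough} and \ref{proofhh}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$.
Constants may depend on $s$ and $r$. An unlabelled norm $\norm\cdot$ is the $L^2$
norm. The Fourier transforms in space and space-time are $\widehat f(\xi)$ and
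$\widetilde u(\tau,\xi)$, and $D=-i\nabla$.

The letters $\lambda,\mu,\nu,L,N$ denote dyadic numbers $\ge1$. Fix a smooth radial
$\varphi$ with $\varphi=1$ for $\abs\xi\le1$ and $\varphi=0$ for $\abs\xi\ge2$. Put
$P_{\le\lambda}=\varphi(D/\lambda)$, $P_1=P_{\le1}$, and
$P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$. We write
$u_\lambda=P_\lambda u$ and $u_{\le\lambda}=P_{\le\lambda}u$. A function \emph{has
frequency $\lambda$} if its spatial Fourier support lies in that of the symbol of
$P_\lambda$. For an arc $\kappa\subset\mathbb S^1$, the operator $P_\kappa$
restricts to $\xi/\abs\xi\in\kappa$.

For $\omega\in\mathbb S^1$ let $\Pi(\omega)=\frac12(1+\omega\cdot\alpha)$. The
self-adjoint operator $\cD=i(\partial_t+\alpha\cdot\nabla)$ acts on the range of
$\Pi(\pm\xi/\abs\xi)$ as multiplication by $-(\tau\pm\abs\xi)$. For spinors $u$ and
scalars $z$ we set
\begin{gather*}
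\norm u_{X^{a,b}}=\norm{\ang D^a\ang{\cD}^bu},\qquad
\norm z_{H^{a,b}}=\norm{\ang\xi^a\ang{\abs\tau-\abs\xi}^b\widetilde z},\\
\norm z_{\cH^{a,b}}=\norm z_{H^{a,b}}+\norm{\partial_tz}_{H^{a-1,b}},
\end{gather*}
where $\ang\cdot=(1+\abs\cdot^2)^{1/2}$. Restrictions to $S_T=(0,T)\times\R^2$
carry the quotient norms. If $z$ has frequency $\mu$, we also set
$$
\norm z_{Y_\mu^b}=\mu^{3/4}\sup_{\abs\kappa=\mu^{-1/2}}\norm{P_\kappa z}_{H^{0,b}},
$$
so that
\begin{equation}\label{Y}
\mu^{1/2}\norm z_{H^{0,b}}\lesssim\norm z_{Y^b_\mu}\le\mu^{3/4}\norm z_{H^{0,b}}.
\end{equation}
From now on
$$b=\tfrac12+\eps,\qquad b'=\tfrac12-\eps,$$
where $\eps>0$ is sufficiently small depending on $s,r$. An exponent $a+$ stands
for $a+C\eps$ with an absolute constant $C$.

An \emph{$L$-wave of sign $\pm$} is an $L^2$ function with Fourier support in
$\abs{\tau\pm\abs\xi}\le L$. Its \emph{velocity} at frequency $\xi$ is
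$\omega=\pm\xi/\abs\xi$. For a spinor we require in addition that
$\widetilde u=\Pi(\omega)\widetilde u$. Any element of $X^{0,b'}$ or $H^{0,b'}$ is
a sum, over both signs and all $L$, of $L$-waves whose $L^2$ norms are at most
$CL^{-b'}$ times its norm. The same holds with $b$ in place of $b'$. An $L$-wave is
a superposition of modulated free waves:
\begin{equation}\label{transfer}
u=\int_{\abs\ell\le L}e^{i\ell t}e^{\mp it\abs D}f_\ell\,d\ell,\qquad
\int\norm{f_\ell}\,d\ell\lesssim L^{1/2}\norm u .
\end{equation}

\subsection{Null structure and conservation of charge}
The matrices $\Pi(\pm\omega)$ are complementary orthogonal projections, and
$\beta\Pi(\omega)=\Pi(-\omega)\beta$. Hence, for $u,w\in\C^2$,
\begin{gather}
\ip{\beta u}{w}=\ip{\beta\Pi(-\omega)u}{\Pi(\omega)w}
+\ip{\beta\Pi(\omega)u}{\Pi(-\omega)w},\label{null1}\\
\abs{\Pi(-\omega')\Pi(\omega)}\le\abs{\omega-\omega'},\qquad
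\abs{\ip{\beta\Pi(\omega)u}{\Pi(\omega')w}}\le\abs{\omega-\omega'}\abs u\abs w.
\label{null2}
\end{gather}
For $v=\abs v\omega$ with $\abs v\le1$, the density of the charge flux through the
plane $t=c+v\cdot x$ is
\begin{equation}\label{density}
d_v(u)=\abs u^2-\ip{(v\cdot\alpha)u}{u}
=(1-\abs v)\abs{\Pi(\omega)u}^2+(1+\abs v)\abs{\Pi(-\omega)u}^2 .
\end{equation}
We define the \emph{flux norm} by
$$
\norm u_E^2=\sup_{\abs v\le1}\ \esssup_{c\in\R}\int_{\R^2}d_v(u)(c+v\cdot x,x)\,dx .
$$
It dominates the $L^\infty_tL^2_x$ norm. Multiplication by bounded scalar
functions and convolution with integrable scalar kernels are bounded on $E$.

By a \emph{cutoff} we mean a function $\zeta=g(t-v\cdot x)$, where $\abs v\le1$ and
$g:\R\to[0,1]$ is smooth and nonincreasing with bounded derivative. Put
$$
\cF_\zeta(u)=\iint\abs{g'(t-v\cdot x)}\,d_v(u)\,dt\,dx .
$$
Then $\norm u_E^2=\sup_\zeta\cF_\zeta(u)$. For $u\in C(\R;H^1)$ with
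$\cD u\in L^1_{\mathrm{loc}}(\R;L^2)$ we have
$\partial_t\abs u^2+\nabla\cdot\ip{\alpha u}{u}=2\im\ip{\cD u}{u}$. Multiplying by
$\zeta$ and integrating gives
\begin{equation}\label{fluxid}
\int_{t_0}^{t_1}\!\!\int\abs{g'}\,d_v(u)\,dx\,dt\le\norm{u(t_0)}^2
+2\im\int_{t_0}^{t_1}\!\!\int\zeta\ip{\cD u}{u}\,dx\,dt .
\end{equation}
The Dirac equation in \eqref{DKG} reads $\cD\psi=(M-\phi)\beta\psi$. For its
solutions the last term in \eqref{fluxid} vanishes, whatever the real field $\phi$
may be.

\section{Linear and bilinear estimates}\label{est}

\subsection{Linear estimates}
Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$.

\begin{lemma}\label{linear}
For $a\in\R$ we have
\begin{align*}
\norm{\chi(t)\psi}_{X^{a,b}}&\lesssim\norm{\psi(0)}_{H^a}+\norm{\cD\psi}_{X^{a,-b'}},\\
\norm{\chi(t)\phi}_{\cH^{a,b}}&\lesssim(1+m)^C\bigl(\norm{\phi[0]}_{H^a}
+\norm{(\partial_t^2-\Delta+m^2)\phi}_{H^{a-1,-b'}}\bigr).
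\end{align*}
\end{lemma}

These estimates are standard; see \cite[Lemmas 5 and 6]{DFS1} and
\cite[Lemma 2]{T}. To see the dependence on $m$, split $\phi$ into half waves where
$\abs\xi+m\ge1$. Replacing $(m^2+\abs\xi^2)^{1/2}$ by $\abs\xi$ in the weights
costs a power of $1+m$. Where $\abs\xi+m\le1$, the equation is an ODE in $t$ with
bounded coefficients.

\begin{lemma}\label{basic}
\textup{(i)} A spinor $L$-wave satisfies $\norm u_E\lesssim L^{1/2}\norm u$.
Consequently $\norm u_E\lesssim\norm u_{X^{0,b}}$ for every spinor.

\textup{(ii)} Multiplication by a cutoff $\zeta$, or by $\one(t)$, is bounded on
$X^{0,b'}$, uniformly in $\zeta$ and $T$.

\textup{(iii)} $\norm{\beta u_\lambda}_{X^{0,-b'}}\lesssim
\lambda^{-b'}\norm{u_\lambda}_{X^{0,b'}}$.
\end{lemma}

\begin{proof}
For Schwartz $u$, \eqref{fluxid} gives $\norm u_E^2\le2\norm{\cD u}\norm u$. This
extends by density and implies (i).

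For (ii), let $Q_L$ be the spectral projection of $\abs\cD$ onto $(L/2,L]$, or onto
$[0,1]$ if $L=1$. Let $u=Q_{L'}u$ with $L'<L$, and put $y=\cD^{-1}Q_L(\zeta u)$.
Since $\cD(\zeta u)=\zeta\cD u+ig'\,(1-v\cdot\alpha)u$, the Cauchy-Schwarz
inequality and (i) give
\begin{align*}
\norm{Q_L(\zeta u)}^2=\iint\ip{\cD(\zeta u)}{y}
&\le\norm{\cD u}\norm y+\norm u_E\norm y_E\\
&\lesssim(LL')^{1/2}\norm u\,L^{-1}\norm{Q_L(\zeta u)} .
\end{align*}
Thus $Q_L\zeta Q_{L'}$ has norm $\lesssim\min(1,(L'/L)^{1/2})$ on $L^2$ for all
$L,L'$. Schur's test applies because $0<b'<1/2$. The function $\one$ is an a.e.\
limit of differences of cutoffs with $v=0$, so the same bound holds for it.

Finally, $\beta$ exchanges the ranges of $\Pi(\pm\xi/\abs\xi)$, and
$\ang{\tau+\abs\xi}\ang{\tau-\abs\xi}\gtrsim\ang\xi$. This gives (iii).
\end{proof}

\subsection{Bilinear estimates}
The first estimate replaces the one-dimensional product law used in \cite{T}.

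\begin{lemma}\label{source}
Let $0\le T\le1$ and $\rho=\one\ip{\beta u}{u}$. For every arc $\kappa$ of length
$\mu^{-1/2}$,
$$
\norm{P_\kappa P_\mu\rho}_{H^{0,-b'}}\lesssim\mu^{1/4+}\norm u_E^2 .
$$
\end{lemma}

\begin{proof}
Fix $\omega\in\mathbb S^1$ and $\ell\in\R$. For $p\in\R$ we have
$$
\widetilde\rho(\ell-p,p\omega)=\int e^{ipc}G(c)\,dc,\qquad
G(c)=\int(e^{-i\ell t}\rho)(c+\omega\cdot x,x)\,dx .
$$
By \eqref{null1}, $\abs\rho\le2\cdot\one\abs{\Pi(-\omega)u}\abs u$. Hence, by
\eqref{density} with $v=\omega$,
$$
\abs{G(c)}^2\lesssim\norm u_E^2\int(\one\abs u^2)(c+\omega\cdot x,x)\,dx
\quad\text{for a.e. }c.
$$
Integration in $c$ and Plancherel's theorem give
\begin{equation}\label{line}
\int_\R\abs{\widetilde\rho(\ell-p,p\omega)}^2\,dp\lesssim\norm u_E^4 .
\end{equation}
We use the coordinates $(\tau,\xi)=(\ell-p,p\omega)$, with $p>0$ where $\tau\le0$
and $p<0$ where $\tau>0$. Then $\abs\ell=\abs{\abs\tau-\abs\xi}$ and the Jacobian
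is $\abs p\lesssim\mu$. By \eqref{line}, the region $\abs\ell\le\mu^2$ contributes
to the squared norm at most
$$
C\mu\abs\kappa\,\norm u_E^4\int_{\abs\ell\le\mu^2}\ang\ell^{-2b'}d\ell
\lesssim\mu^{1/2+4\eps}\norm u_E^4 .
$$
The remaining region contributes to the norm at most
$C\mu^{-2b'}\norm{P_\mu\rho}$. By Bernstein's inequality this is
$\lesssim\mu^{2\eps}\norm\rho_{L^2_tL^1_x}\lesssim\mu^{2\eps}\norm u_E^2$.
\end{proof}

\begin{lemma}\label{sector}
Let $w$ be a spinor $L$-wave of frequency $\lambda$ whose velocities lie in an arc
$\kappa$. Then
$$
\norm{\ip{\beta u}{w}}\lesssim(\lambda\abs\kappa L)^{1/2}\norm u_E\norm w .
$$
\end{lemma}

\begin{proof}
By \eqref{transfer} it suffices to treat a free wave $w=e^{\mp it\abs D}f$ with the
same frequencies and polarization. In polar coordinates,
$$
w=\int_\kappa w_\omega(x\cdot\omega-t)\,d\omega,\qquad
w_\omega(c)=\frac1{4\pi^2}\int_0^\infty e^{\pm ipc}\widehat f(\pm p\omega)\,p\,dp .
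$$
Here $w_\omega=\Pi(\omega)w_\omega$ and
$\int\norm{w_\omega}^2d\omega\lesssim\lambda\norm f^2$. By \eqref{null1} and
\eqref{density},
$\norm{\ip{\beta u}{w_\omega(x\cdot\omega-t)}}\le\norm u_E\norm{w_\omega}$. Now
apply the Cauchy-Schwarz inequality in $\omega$.
\end{proof}

We state the next two estimates in dual form, using
$$
\cT(z,u,w)=\iint z\ip{\beta u}{w}\,dt\,dx=\overline{\cT(\bar z,w,u)} .
$$
They are proved in Sections \ref{proofrough} and \ref{proofhh}.

\begin{lemma}\label{rough}
Let $z$ and $w$ have frequencies $\mu$ and $\lambda$. Denote the smaller and larger
of these by $\lambda_{\min}$ and $\lambda_{\max}$. Then for every spinor $u$,
\begin{equation}\label{roughest}
\abs{\cT(z,u,w)}\lesssim G\,\lambda_{\max}^{0+}\,\norm z_{H^{0,b'}}
\min\bigl(\norm u_E,\norm u_{X^{0,b'}}\bigr)\norm w_{X^{0,b'}}
\end{equation}
with $G=\lambda_{\max}^{1/2}\lambda_{\min}^{-1/4}$. If $\mu\approx\lambda$ and
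$\widehat u$ is supported in $\abs\xi\lesssim\nu$, where $\nu\le\lambda$, then
\eqref{roughest} also holds with $G=\lambda^{1/4-\sigma/2}\nu^\sigma$ for any
$\sigma\in[0,1/2]$.
\end{lemma}

\begin{lemma}\label{highhigh}
Let $z$ have frequency $\mu\lesssim\lambda$, and let $u$ and $w$ have frequencies
comparable to $\lambda$. Then
$$
\abs{\cT(z,u,w)}\lesssim\lambda^{-1/2+}\norm z_{Y_\mu^{b'}}
\norm u_{X^{0,b'}}\norm w_{X^{0,b'}} .
$$
\end{lemma}

\section{I-method and almost conservation law}\label{Imethod}

In this section $(s,r)$ satisfies \eqref{neg}. Put $\sigma=-s$ and
$$
\delta=\tfrac12\min\bigl(r-\tfrac14-\tfrac\sigma2,\ \tfrac34-2\sigma-r\bigr)
\in(0,\tfrac18],\qquad K=2/\delta .
$$
Thus
\begin{equation}\label{delta}
\tfrac14+\tfrac\sigma2+2\delta\le r\le\tfrac34-2\sigma-2\delta .
\end{equation}
We take $\eps$ much smaller than $\delta$. Let $(\psi,\phi)$ be a global solution
with $H^\infty$ data, as given by Theorem \ref{gp}, and let $R\ge2$ satisfy
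$$
M+m+\norm{\psi_0}_{H^s}+\norm{\phi[0]}_{H^r}\le R .
$$
We write $X\lessapprox Y$ for $X\le CR^CY$ with $C=C(s,r)$.

For $N\ge2^{10}$ let $I=\iota(D/N)$. Here $\iota$ is smooth, radial and positive,
with $\iota(\xi)=1$ for $\abs\xi\le1$ and $\iota(\xi)=\abs\xi^{-\sigma}$ for
$\abs\xi\ge2$. Then $\norm{I\psi_0}\lesssim RN^\sigma$.

For $0\le T\le1$, let $\psi^T$ and $\phi^T$ have the same data as $\psi$ and $\phi$
and solve, on all of $\R^{1+2}$,
$$
\cD\psi^T=\one(M-\phi)\beta\psi,\qquad
(\partial_t^2-\Delta+m^2)\phi^T=\one\ip{\beta\psi}{\psi}.
$$
Put $u=\chi(t)\psi^T$ and $z=\chi(t)\phi^T$. Then $z$ is real, and
$(u,z)=(\psi,\phi)$ for $0\le t\le T$. Define
$$
n_\lambda=\max(N,\lambda),\qquad\Theta_\lambda=(n_\lambda/\lambda)^K,
$$
$$
A(T)=N^{-\sigma}\norm{u_{\le N}}_E
+\sup_\lambda\,n_\lambda^{-\sigma}\Theta_\lambda^{-1}\norm{u_\lambda}_{X^{0,b}} .
$$
The weight $\Theta_\lambda$ equals $1$ for $\lambda\ge N$. It lets the $X^{0,b}$
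control fade out gradually below $N$, where the flux norm takes over.

Until the end of this section we make the bootstrap assumption
\begin{equation}\label{boot}
A(T)\le R^2 .
\end{equation}
Split $u=u^\flat+u^\sharp$ with $u^\flat=u_{\le N/8}$. By \eqref{boot} and Lemma
\ref{basic}(i), both $y=u$ and $y=u^\flat$ satisfy
\begin{equation}\label{ybounds}
\norm{y_{\le N}}_E\lessapprox N^\sigma,\qquad
\norm{y_\lambda}_E\lessapprox n_\lambda^\sigma,\qquad
\norm{y_\lambda}_{X^{0,b}}\lessapprox n_\lambda^\sigma\Theta_\lambda .
\end{equation}
The following two lemmas are proved in Sections \ref{prooffield} and
\ref{proofsmooth}.

\begin{lemma}[Control of the field]\label{field}
Under \eqref{boot},
\begin{align}
\norm{z_\mu}_{Y^b_\mu}&\lessapprox n_\mu^{3/4-r}&&\text{for all }\mu,\label{z1}\\
\norm{z_\mu}_{H^{0,b}}&\lessapprox\mu^{-r}\Theta_\mu
&&\text{for }\mu\gtrsim N^{1-\delta},\label{z2}\\
\norm z_{\cH^{r,b}}&\lessapprox N^{K+1}.\label{z3}
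\end{align}
\end{lemma}

\begin{lemma}[Smoothing estimate]\label{smooth}
Assume \eqref{boot}, let $y=u$ or $y=u^\flat$, and put $F_y=\one(M-z)\beta y$. Then
\begin{equation}\label{F1}
\norm{P_\lambda F_y}_{X^{0,-b'}}\lessapprox n_\lambda^{\sigma-\delta}\Theta_\lambda
\qquad\text{for all }\lambda.
\end{equation}
Moreover,
\begin{equation}\label{F2}
\norm{P_\lambda F_{u^\flat}}_{X^{0,-b'}}\lessapprox N^{2\sigma}\lambda^{-\sigma-\delta}
\qquad\text{for }\lambda\gtrsim N .
\end{equation}
\end{lemma}

\begin{corollary}[Almost conservation law]\label{acl}
Assume \eqref{boot}. If $\zeta$ is a cutoff with spatial Fourier support in
$\abs\xi\le N/64$, then
\begin{equation}\label{acl1}
\cF_\zeta(Iu)\le\norm{I\psi_0}^2+CR^CN^{2\sigma-\delta}.
\end{equation}
Consequently,
\begin{equation}\label{acl2}
N^{-\sigma}\norm{u_{\le N}}_E\le CR+CR^CN^{-\delta/2}.
\end{equation}
\end{corollary}

\begin{proof}
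Apply \eqref{fluxid} to $I\psi^T$, letting $t_0\to-\infty$ and $t_1\to\infty$.
Since $\cD\psi^T=F_u$ and $0\le\chi\le1$, we obtain
$$
\cF_\zeta(Iu)\le\norm{I\psi_0}^2+2\mathcal E,\qquad
\mathcal E=\im\iint\ip{F_u}{I(\zeta Iu)} .
$$
The operator $I$ is the identity on $u^\flat$ and on $\zeta u^\flat$, so
$I(\zeta Iu)=\zeta u^\flat+I(\zeta Iu^\sharp)$. As in \cite{T}, the interaction of
the low frequencies now cancels. Indeed, $M-z$, $\zeta$ and
$\ip{\beta u^\flat}{u^\flat}$ are real, and therefore
$\im\ip{F_u}{\zeta u^\flat}=-\im\ip{F_{u^\flat}}{\zeta u^\sharp}$. Hence
$$
\mathcal E=\im\iint\ip{F_u}{I(\zeta Iu^\sharp)}
-\im\iint\ip{F_{u^\flat}}{\zeta u^\sharp}.
$$
The function $u^\sharp$ has Fourier support in $\abs\xi\ge N/8$, and $\zeta$ moves
frequencies by at most $N/64$. So $P_\lambda(\zeta u^\sharp)$ vanishes unless
$\lambda\gtrsim N$, and it involves only the $u_\nu$ with $\nu\approx\lambda$. The
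same is true of $P_\lambda I(\zeta Iu^\sharp)$. Lemma \ref{basic}(ii) and
\eqref{ybounds} give
$$
\norm{P_\lambda(\zeta u^\sharp)}_{X^{0,b'}}\lessapprox\lambda^\sigma,\qquad
\norm{P_\lambda I(\zeta Iu^\sharp)}_{X^{0,b'}}\lessapprox N^{2\sigma}\lambda^{-\sigma}.
$$
Using \eqref{F1} for the first integral and \eqref{F2} for the second, we find
$\abs{\mathcal E}\lessapprox\sum_{\lambda\gtrsim N}N^{2\sigma}\lambda^{-\delta}$.
This proves \eqref{acl1}.

To deduce \eqref{acl2}, write $u_{\le N}=k*Iu$, where $k(x)=N^2k_0(Nx)$ and $k_0$
is a fixed Schwartz function. Let $a\neq0$ be a real even Schwartz function with
$\widehat a$ supported in $\abs\xi\le1/128$. Let $h_0$ be the multiple of
$a^2*\ang x^{-3}$ with integral $1$, and put $h(x)=N^2h_0(Nx)$. Then $h$ is even,
$\abs k\lesssim h$, and $\widehat h$ is supported in $\abs\xi\le N/64$. As $d_v$ is
a nonnegative quadratic form, the Cauchy-Schwarz inequality gives
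$d_v(u_{\le N})\lesssim h*d_v(Iu)$.

Let $\zeta$ be any cutoff. The spatial convolution $h*\zeta$ is a cutoff with the
same $v$, and we have just shown that
$\cF_\zeta(u_{\le N})\lesssim\cF_{h*\zeta}(Iu)$. Estimate \eqref{acl1} applies to
$h*\zeta$. Taking the supremum over $\zeta$ gives \eqref{acl2}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The map $(\psi,\phi)(t,x)\mapsto(\bar\psi,\phi)(-t,-x_1,x_2)$ preserves
\eqref{DKG}, so we only consider $t\ge0$. We first prove a priori bounds for
solutions with $H^\infty$ data.

\subsection{A priori bound for $s\le0$}
We keep the notation of Section \ref{Imethod}. If \eqref{boot} holds, then Lemma
\ref{linear} and \eqref{F1} give
\begin{equation}\label{ulambda}
\norm{u_\lambda}_{X^{0,b}}\le C\norm{P_\lambda\psi_0}
+CR^Cn_\lambda^{\sigma-\delta}\Theta_\lambda .
\end{equation}
Since $\norm{P_\lambda\psi_0}\lesssim Rn_\lambda^\sigma$, this and \eqref{acl2}
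show that
$$
A(T)\le R^2\quad\Longrightarrow\quad A(T)\le CR+CR^CN^{-\delta/2}.
$$
By Lemmas \ref{linear} and \ref{basic}(i) we also have $A(0)\le CR$. We may assume
that $R$ exceeds a large constant, and we take $N$ comparable to a large fixed
power of $R$. Then $A(0)\le R^2/2$, and $A(T)\le R^2$ implies $A(T)\le R^2/2$.

The function $A$ is continuous on $[0,1]$. Indeed, $\one(M-\phi)\beta\psi$ depends
continuously on $T$ in $L^2$, so $u$ does so in $X^{0,b}$, and $A(T)$ is a
continuous seminorm of $u\in X^{0,b}$. Hence \eqref{boot} holds for $T=1$. We
multiply \eqref{ulambda} by $\lambda^{-\sigma}$, take the $\ell^2$ norm in
$\lambda$, and add \eqref{z3}. This gives
\begin{equation}\label{unit}
\norm\psi_{X^{s,b}(S_1)}+\norm\phi_{\cH^{r,b}(S_1)}\le CR^CN^{K+1}\le C'R^{C'} ,
\end{equation}
where $C'=C'(s,r)$. As $b>1/2$, this proves \eqref{poly} for $0\le t\le1$.

For $t_*\ge1$, the pair $\bigl(t_*^{3/2}\psi,\,t_*\phi\bigr)(t_*t,t_*x)$ solves
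\eqref{DKG} with masses $t_*M$ and $t_*m$. This rescaling changes the Sobolev norms
by at most a fixed power of $t_*$. So \eqref{poly} at time $t_*$ follows from
\eqref{unit}.

\subsection{A priori bound for $s>0$}
We use the following estimates from \cite[Theorems 2 and 3, Remark 1]{DFS2}. They
hold for $0<T\le1$ and sufficiently small $\eps$:
\begin{equation}\label{dfsA}
\norm{\phi\beta\psi}_{X^{s,-1/2+2\eps}(S_T)}\lesssim
\norm\phi_{H^{r,b}(S_T)}\norm\psi_{X^{s,b}(S_T)}
\end{equation}
if $r>\max(\abs s,\frac14+\frac{\abs s}2)$, and
\begin{equation}\label{dfsB}
\norm{\ip{\beta\psi}{\psi}}_{H^{r-1,-1/2+2\eps}(S_T)}\lesssim
\norm\psi_{X^{s,b}(S_T)}^2
\end{equation}
if $s>-\frac14$ and $r<\min(\frac34+2s,\frac34+\frac{3s}2,1+s)$.

Let $(s,r)$ satisfy \eqref{region} with $s>0$. Here ``bounded'' will mean bounded
in terms of the masses and of $\norm{\psi_0}_{H^s}+\norm{\phi[0]}_{H^r}$. By
\eqref{unit} for the pair $(0,\min(r,\frac12))$, the spinor is bounded in
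$X^{0,b}(S_1)$.

Suppose that $\psi$ is bounded in $X^{s',b}(S_1)$, where $0\le s'\le s$. Put
$$r'=\min(r,s'+\tfrac58),\qquad s''=\min(s,s'+\tfrac12).$$
By \eqref{dfsB} and Lemma \ref{linear}, $\phi$ is bounded in $\cH^{r',b}(S_1)$. The
pair $(s'',r')$ is admissible in \eqref{dfsA}. The linear Dirac estimate on $S_T$
gains a factor $T^\eps$ when the forcing lies in $X^{s'',-1/2+2\eps}(S_T)$; see
\cite[Lemma 5]{DFS1}. So on time intervals whose length depends only on $M$ and
the bound for $\phi$, the term $(M-\phi)\beta\psi$ can be absorbed into the left
side. Covering $[0,1]$ by such intervals, we find that $\psi$ is bounded in
$X^{s'',b}(S_1)$.

After finitely many steps we reach $s'=s$, and then \eqref{dfsB} bounds $\phi$ in
$\cH^{r,b}(S_1)$. Repeating this on successive unit intervals bounds
$\norm{\psi(t)}_{H^s}+\norm{\phi[t]}_{H^r}$ on any finite time interval.

\subsection{Rough data}
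Let $(s,r)$ satisfy \eqref{region} and let $T_*<\infty$. Approximate the data
\eqref{data} by $H^\infty$ data. By the above, the corresponding smooth solutions
satisfy $\norm{\psi(t)}_{H^s}+\norm{\phi[t]}_{H^r}\le R_*$ on $[0,T_*]$, with one
constant $R_*$. Let $T_0$ be an existence time in Theorem \ref{lwp} for all data of
norm at most $R_*$.

The smooth solutions lie in the uniqueness class of Theorem \ref{lwp}. So they
converge on $[0,T_0]$ to the local solution with data \eqref{data}, and the norm of
that solution at time $T_0$ is again at most $R_*$. Repeating this step extends the
solution to $[0,T_*]$. Uniqueness and continuous dependence follow from the local
statements, and \eqref{poly} passes to the limit. \qed

\section{Proof of Lemma \ref{field}}\label{prooffield}

Write $\rho=\one\ip{\beta u}{u}=\rho'+\rho''$, where
$\rho'=\one\ip{\beta u_{\le N}}{u_{\le N}}$. We claim that
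\begin{equation}\label{rho}
\norm{P_\mu\rho'}_{H^{0,-b'}}\lessapprox\mu^{1/4+}N^{2\sigma}\Theta_\mu,\qquad
\norm{P_\mu\rho''}_{H^{0,-b'}}\lessapprox\mu^{1/4+2\sigma+}.
\end{equation}
By duality and symmetry it suffices to sum the quantities
$$
J=\abs{\cT(f,\one u_{\lambda_1},u_{\lambda_2})},\qquad
\lambda_1\le\lambda_2,\quad\mu\lesssim\lambda_2,
$$
where $f$ has frequency $\mu$ and $\norm f_{H^{0,b'}}\le1$. The terms with
$\lambda_2\le N$ account for $\rho'$, and the others for $\rho''$. We use
\eqref{ybounds} throughout.

\subsection{Low/low interaction}
Let $\lambda_2\le N$. Lemma \ref{rough}, with $\one u_{\lambda_1}$ measured in $E$,
gives
$$J\lessapprox\lambda_2^{1/2+}\mu^{-1/4}N^{2\sigma}(N/\lambda_2)^K.$$
The sum over $\lambda_1$ costs a factor $\log(2\lambda_2)$. Since $K\ge16$, the sum
over $\lambda_2\gtrsim\mu$ is then bounded by the first expression in \eqref{rho}.

\subsection{Low/high interaction}
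Let $\lambda_2>N$ and $\lambda_1\le\lambda_2/16$. Then $\lambda_2\approx\mu$, and
Lemma \ref{rough} gives $J\lessapprox\mu^{1/4+}\mu^{2\sigma}$. There are
$O(\log\mu)$ such terms.

\subsection{High/high interaction}
Let $\lambda_2>N$ and $\lambda_1>\lambda_2/16$. Lemma \ref{highhigh}, Lemma
\ref{basic}(ii) and \eqref{Y} give
$J\lessapprox\mu^{3/4}\lambda_2^{-1/2+2\sigma+}$. As $2\sigma<2/5$, the sum over
$\lambda_2\gtrsim\mu$ is $\lessapprox\mu^{1/4+2\sigma+}$. This proves \eqref{rho}.

\subsection{Conclusion}
Let $\abs\kappa=\mu^{-1/2}$. We apply Lemma \ref{linear} to $P_\kappa P_\mu\phi^T$,
using Lemma \ref{source} for $\rho'$ and \eqref{rho} for $\rho''$. This gives
$$
\norm{P_\kappa z_\mu}_{H^{0,b}}\lessapprox\mu^{-r}+\mu^{-3/4+}n_\mu^{2\sigma}.
$$
Since $2\sigma\le\frac34-r-2\delta$, estimate \eqref{z1} follows. Using \eqref{rho}
for both parts instead, we get
$$
\norm{z_\mu}_{H^{0,b}}\lessapprox\mu^{-r}+\mu^{-3/4+}n_\mu^{2\sigma}\Theta_\mu .
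$$
If $\mu\gtrsim N^{1-\delta}$, then
$n_\mu^{2\sigma}\lesssim\mu^{2\sigma/(1-\delta)}\le\mu^{2\sigma+\delta}$, so
\eqref{delta} gives \eqref{z2}. Finally,
$$
\norm\rho_{H^{r-1,-b'}}\lessapprox\sum_\mu\mu^{r-3/4+}n_\mu^{2\sigma}\Theta_\mu
\lesssim N^{K+1},
$$
and Lemma \ref{linear} gives \eqref{z3}. \qed

\section{Proof of Lemma \ref{smooth}}\label{proofsmooth}

Fix $\lambda$ and write $n=n_\lambda$. We begin with the mass term in \eqref{F1}.
If $\lambda\ge N^{1-\delta}$, then $\lambda\ge n^{1-\delta}$, and Lemma \ref{basic}
bounds this term by
$CR^C\lambda^{-b'}n^\sigma\Theta_\lambda\lessapprox n^{\sigma-\delta}\Theta_\lambda$.
If $\lambda<N^{1-\delta}$, then $\Theta_\lambda\ge N^2$, and the bound
$\norm{\one y_\lambda}\lessapprox N^\sigma$ suffices.

For the other term, by duality and Lemma \ref{basic}(ii), we must sum
$$J=\abs{\cT(z_\mu,y_\nu,w)}$$
over $\mu$ and $\nu$. Here $w$ has frequency $\lambda$, is supported in
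$0\le t\le T$, and satisfies $\norm w_{X^{0,b'}}\le1$. We use \eqref{delta} and
\eqref{ybounds} throughout.

\subsection{High/high interaction}
Suppose $\nu\ge16n$, so that $\mu\approx\nu$. We exchange the two spinors and apply
the second part of Lemma \ref{rough}, with $w$ in the middle position. By
\eqref{z2},
$$
J\lessapprox\nu^{1/4-\sigma/2+}\lambda^\sigma\,\nu^{-r}\nu^\sigma
\le\lambda^\sigma\nu^{-2\delta+}.
$$
The sum of these terms is $\lessapprox n^{\sigma-\delta}$.

In all remaining cases $\nu<16n$ and $\mu\lesssim n$. This leaves $O(\log^2n)$
terms, so it suffices to show that each satisfies
\begin{equation}\label{each}
J\lessapprox n^{\sigma-3\delta/2+}\,\Theta_\lambda .
\end{equation}

\subsection{Low frequency output}
Suppose $\lambda<N^{1-\delta}$. Bernstein's inequality, \eqref{Y} and \eqref{z1}
give
$$
\norm{z_\mu}_{L^\infty}\lesssim\mu\norm{z_\mu}_{H^{0,b}}
\lesssim\mu^{1/2}\norm{z_\mu}_{Y_\mu^b}\lessapprox N .
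$$
Thus $J\le\norm{z_\mu}_{L^\infty}\norm{y_\nu}_E\norm w\lessapprox N^{1+\sigma}$.
Since $\Theta_\lambda\ge N^2$, \eqref{each} holds.

\subsection{Low frequency field}
Suppose $\lambda\ge N^{1-\delta}$ and $\mu\le\lambda/16$, so that
$\nu\approx\lambda$. By Lemma \ref{highhigh} and \eqref{z1},
$$
J\lessapprox\lambda^{-1/2+}n^{3/4-r}n^\sigma\Theta_\lambda
\le n^{\sigma+1/4-r+\delta/2+}\,\Theta_\lambda .
$$
This implies \eqref{each}, because $1/4-r\le-2\delta$.

\subsection{High frequency field}
Suppose $\lambda\ge N^{1-\delta}$ and $\mu>\lambda/16$. We use Lemma \ref{rough},
with $y_\nu$ measured in $E$, and \eqref{z2}:
$$
J\lessapprox(\mu/\lambda)^{1/2}\lambda^{1/4}\mu^{-r}\Theta_\mu\,n^{\sigma+}.
$$
Since $\lambda\lesssim\mu\lesssim n$, we have
$(\mu/\lambda)^{1/2}\Theta_\mu\lesssim\Theta_\lambda$. Also
$\lambda^{1/4}\mu^{-r}\lesssim\lambda^{-2\delta}\le n^{-3\delta/2}$. So
\eqref{each} holds, and \eqref{F1} is proved.

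\subsection{Proof of \eqref{F2}}
For $N\lesssim\lambda<16N$ this is a case of \eqref{F1}. For $\lambda\ge16N$ the
mass term does not contribute, and only the $z_\mu$ with $\mu\approx\lambda$ do. We
apply the second part of Lemma \ref{rough} with $\nu=N$, measuring $\one u^\flat$
in $E$. Together with \eqref{z2}, this gives
$$
\norm{P_\lambda F_{u^\flat}}_{X^{0,-b'}}\lessapprox
\lambda^{1/4-\sigma/2+}N^\sigma\lambda^{-r}N^\sigma
\le N^{2\sigma}\lambda^{-\sigma-\delta}.
$$
This completes the proof. \qed

\section{Proof of Lemma \ref{rough}}\label{proofrough}

We need the mixed norm bilinear restriction estimate of Lee and Vargas, in the
following special case. It is obtained from \cite{LV} by rescaling and conjugating
one factor; see also \cite[Section 1]{C2}.

\begin{theorem}[\cite{LV}]\label{lv}
Let $4/3<q\le2$, $\eps_0>0$ and $0<a_1\le a_2$. Suppose that $\widehat f_j$ is
supported in $\{\xi\in\R^2:\abs\xi\approx a_j\}$ for $j=1,2$. Suppose also that, for
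some unit vector $e$, the supports of $\widehat f_1$ and $\widehat f_2$ lie within
angle $\pi/8$ of $e$ and $-e$, respectively. Then
$$
\norm{e^{-it\abs D}f_1\cdot e^{-it\abs D}f_2}_{L^q_tL^2_x(\R^{1+2})}\lesssim
a_1^{1-1/q}(a_2/a_1)^{1/q-1/2+\eps_0}\norm{f_1}\norm{f_2}.
$$
\end{theorem}

We take $1/q=3/4-\eps$ and bound the power of $a_2/a_1$ by $(a_2/a_1)^{1/2}$.

We also use an elementary bound. Let $z,u,w$ be $L_0$-, $L_1$- and $L_2$-waves, and
put $\mathbf L=L_0L_1L_2$. If the spatial Fourier support of $z$ has area at most
$\mathcal A$, then
\begin{equation}\label{bern}
\iint\abs{\widetilde z(k)\,\widetilde u(k')\,\widetilde w(k+k')}\,dk\,dk'
\lesssim(\mathcal AL_{\min})^{1/2}\norm z\norm u\norm w .
\end{equation}
This follows from the Cauchy-Schwarz inequality, applied first in the time
frequencies and then in the space frequencies.

\subsection{Reduction to waves}
We shall prove that if $z$ is an $L_0$-wave and $w$ is an $L_2$-wave, then
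\begin{equation}\label{waves}
\abs{\cT(z,u,w)}\lesssim G\lambda_{\max}^\eps(L_0L_2)^{1/2}\norm z\norm u_E\norm w
\end{equation}
with $G=\lambda_{\max}^{1/2}\lambda_{\min}^{-1/4}$, and also with $G=\nu^{1/2}$ in
the second situation of the lemma. A geometric mean then gives \eqref{waves} with
$G=\lambda^{1/4-\sigma/2}\nu^\sigma$.

Let us see that this suffices. By Bernstein's inequality,
$\abs{\cT}\lesssim\mu\norm z\norm u_E\norm w$. We take the geometric mean of
\eqref{waves} and this bound with weights $1-4\eps$ and $4\eps$. As $G\ge1$, this
replaces $(L_0L_2)^{1/2}$ by $\lambda_{\max}^{4\eps}(L_0L_2)^{b'-\eps}$. Summing
over $L_0,L_2$ and the signs gives \eqref{roughest} with $\norm u_E$.

If $u$ is an $L_1$-wave, then \eqref{waves} and Lemma \ref{basic}(i) bound
$\abs\cT$ by $CG\lambda_{\max}^\eps\mathbf L^{1/2}$ times the product of the three
$L^2$ norms. By \eqref{bern} the same holds with the factor
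$C\mu\mathbf L^{1/6}$. The geometric mean with weights $1-6\eps$ and $6\eps$
contains $\mathbf L^{b'-\eps}$, and summation gives \eqref{roughest} with
$\norm u_{X^{0,b'}}$.

Next we prove \eqref{waves} with $G=\nu^{1/2}$. Decompose $w$ according to a tiling
of the $\xi$-plane by squares of side $\nu$. Each piece interacts only with the
part of $z$ in a fixed dilate of its square, and its velocities lie in an arc of
length $O(\nu/\lambda)$. The claim follows from Lemma \ref{sector} and the
Cauchy-Schwarz inequality.

\subsection{Angular decomposition}
Fix a large absolute constant $B$. Bisect the circle repeatedly, stopping at arcs
of length $\gamma_*\in[\lambda_{\min}^{-1/2},2\lambda_{\min}^{-1/2})$. Call two
arcs of the same length $\gamma$ \emph{close} if the angle between their midpoints
is at most $2B\gamma$. If two arcs are close, so are their parents. Hence
$\mathbb S^1\times\mathbb S^1$ is partitioned by the products $\kappa\times\kappa'$
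of two kinds: close pairs of length $\gamma_*$, and pairs that are not close but
have close parents. Each arc occurs in $O(1)$ pairs. We decompose $z$ and $w$
according to whether their velocities lie in $\kappa$ and $\kappa'$.

For the close pairs, Lemma \ref{sector} and the Cauchy-Schwarz inequality give the
bound $(\lambda\gamma_*L_2)^{1/2}\norm z\norm u_E\norm w$. This is acceptable in
\eqref{waves}.

For any other pair, let $2\theta\le\pi$ be the angle between the midpoints. Then
$\theta\approx\gamma$, $\gamma\le\theta/B$ and $\theta^2\lambda_{\min}\ge B^2$. We
shall show that for $z$ and $w$ localized to such a pair,
\begin{equation}\label{far}
\abs{\cT(z,u,w)}\lesssim\theta^{2\eps}\lambda_{\max}^{1/2}\lambda_{\min}^{-1/4+\eps}
(L_0L_2)^{1/2}\norm z\norm u_E\norm w .
\end{equation}
This can be summed over pairs of a given length by the Cauchy-Schwarz inequality,
and over the lengths thanks to the factor $\theta^{2\eps}$. So \eqref{far} implies
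\eqref{waves}.

\subsection{Separated arcs}
Choose orthonormal coordinates in which the two midpoints are
$(\cos\theta,\pm\sin\theta)$. Let $e=(1,0)$ and $v=e\cos\theta$, and introduce the
Lorentz frame
$$
t'=\frac{t-x_1\cos\theta}{\sin\theta},\qquad
x_1'=\frac{x_1-t\cos\theta}{\sin\theta},\qquad x_2'=x_2 .
$$
Then $dt'dx'=dt\,dx$. The planes $t'=\mathrm{const}$ have the form $t=c+v\cdot x$,
and on them $dx'=\sin\theta\,dx$. Therefore
$\norm{d_v(u)^{1/2}}_{L^\infty_{t'}L^2_{x'}}\le\theta^{1/2}\norm u_E$.

Since $1-\abs v\approx\theta^2$, \eqref{null1} and \eqref{density} give
$$
\abs{\ip{\beta u}{w}}\lesssim d_v(u)^{1/2}\abs W,\qquad
W=\Pi(e)w+\theta^{-1}\Pi(-e)w .
$$
The velocities of $w$ are within $O(\theta)$ of $e$, so $\norm W\lesssim\norm w$ by
\eqref{null2}. We conclude that
\begin{equation}\label{holder}
\abs{\cT(z,u,w)}\lesssim\theta^{1/2}\norm u_E\norm{zW}_{L^1_{t'}L^2_{x'}} .
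\end{equation}
The components of $W$ are scalar $L_2$-waves, and we treat each separately. Complex
conjugation reverses the sign of a wave and preserves its velocities. We may
therefore assume that $z$ and $W$ are scalar waves of sign $+$.

Consider a free wave $e^{-it\abs D}f$ whose frequencies
$\xi=\abs\xi(\cos\vartheta,\sin\vartheta)$ satisfy
$\vartheta=\pm\theta+O(\theta/B)$. In the new frame it is a free wave with
frequencies
$$
\xi'=\abs\xi\Bigl(\frac{\cos\vartheta-\cos\theta}{\sin\theta},\,\sin\vartheta\Bigr)
=\abs\xi\sin\theta\,\bigl((0,\pm1)+O(1/B)\bigr).
$$
Since $d\xi'/\abs{\xi'}=d\xi/\abs\xi$, its datum at $t'=0$ has $L^2$ norm
comparable to $\theta^{-1/2}\norm f$. For large $B$, Theorem \ref{lv} applies in
the new frame with $a_1=\theta\lambda_{\min}$ and $a_2=\theta\lambda_{\max}$. By
\eqref{transfer} and Minkowski's inequality we obtain
\begin{equation}\label{boosted}
\norm{zW}_{L^q_{t'}L^2_{x'}}\lesssim\theta^{-1}(\theta\lambda_{\min})^{1/4+\eps}
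\Bigl(\frac{\lambda_{\max}}{\lambda_{\min}}\Bigr)^{1/2}(L_0L_2)^{1/2}\norm z\norm W .
\end{equation}

To pass from $L^q_{t'}$ to $L^1_{t'}$, take $\eta\in\mathcal S(\R)$ with
$\abs\eta\ge1$ on $[0,1]$ and $\widehat\eta$ supported in $[-1,1]$. For
$j\in\mathbb Z$ put $\eta_j=\eta(t'/\sin\theta-j)$. Multiplication by $\eta_j$
translates $(\tau,\xi)$ by vectors $p\,(1,-\cos\theta,0)$ with
$\abs p\le\sin^{-2}\theta\lesssim\lambda_{\min}/B^2$. Such a translation leaves
$\xi_2$ fixed, preserves $\abs\xi$ up to a constant factor, and changes $\vartheta$
by $O(\theta/B^2)$. Along it,
$$
\frac{d}{dp}(\tau+\abs\xi)=1-\cos\theta\cos\vartheta=O(\theta^2),
$$
so $\tau+\abs\xi$ changes by $O(1)$. Consequently \eqref{boosted} also holds for
$\eta_jz$ and $\eta_jW$, uniformly in $j$.

H\"older's inequality on the intervals $j\le t'/\sin\theta\le j+1$ gives
$$
\norm{zW}_{L^1_{t'}L^2_{x'}}\le\theta^{1/4+\eps}\sum_j
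\norm{\eta_jz\cdot\eta_jW}_{L^q_{t'}L^2_{x'}} .
$$
Moreover $\sum_j\norm{\eta_jz}\norm{\eta_jW}\lesssim\norm z\norm W$, because
$\sum_j\abs{\eta_j}^2\lesssim1$. We insert these bounds and \eqref{boosted} in
\eqref{holder}. The total power of $\theta$ is
$\frac12+2(\frac14+\eps)-1=2\eps$, and \eqref{far} follows. \qed

\section{Proof of Lemma \ref{highhigh}}\label{proofhh}

Let $z,u,w$ be $L_0$-, $L_1$- and $L_2$-waves, and write
$\norm z_*=\mu^{3/4}\sup_{\abs\kappa=\mu^{-1/2}}\norm{P_\kappa z}$. It suffices to
prove
\begin{equation}\label{hhwaves}
\abs{\cT(z,u,w)}\lesssim\lambda^{-1/2}\log(2\lambda)\,\mathbf L^{1/2}
\norm z_*\norm u\norm w .
\end{equation}
Indeed, by \eqref{bern} we also have
$\abs\cT\lesssim\lambda^{1/2}\mathbf L^{1/6}\norm z_*\norm u\norm w$. The geometric
mean with weights $1-6\eps$ and $6\eps$ can be summed in $L_0,L_1,L_2$, as in
Section \ref{proofrough}. The last bound also settles the case $\lambda\approx1$,
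so we assume that $\lambda$ is large.

\subsection{Resonance and transversality}
Let $k_j=(\tau_j,\xi_j)$, $j=0,1,2$, be the Fourier variables of $z$, $u$ and
$\bar w$, so that $k_0+k_1+k_2=0$. Let $f_j$ be the moduli of the three Fourier
transforms. On the support of $f_j$ we have $\tau_j=-p_j+O(L_j)$, where
$p_j=\pm_j\abs{\xi_j}$ with a fixed sign, and the velocity is $\omega_j=\xi_j/p_j$.
By \eqref{null2},
\begin{equation}\label{fourier}
\abs{\cT(z,u,w)}\lesssim\int\abs{\omega_1-\omega_2}\,f_0f_1f_2 ,
\end{equation}
where we integrate over $k_0+k_1+k_2=0$.

Let $\{i,j,l\}=\{0,1,2\}$. From $\abs{\xi_l}^2=\abs{\xi_i+\xi_j}^2$ we get
$$
p_ip_j\abs{\omega_i-\omega_j}^2=(p_0+p_1+p_2)(p_i+p_j-p_l).
$$
Since $p_0+p_1+p_2=O(L_{\max})$, this implies
\begin{equation}\label{res}
\min(\abs{\xi_i},\abs{\xi_j})\,\abs{\omega_i-\omega_j}^2\lesssim L_{\max}.
\end{equation}

We also have
\begin{equation}\label{trans}
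\int\abs{\omega_i-\omega_j}^{1/2}f_0f_1f_2\lesssim(\mu L_iL_j)^{1/2}
\norm{f_0}\norm{f_1}\norm{f_2}.
\end{equation}
To see this, note that $\abs{\xi_0}\lesssim\mu$, so by orthogonality we may confine
each spatial frequency to a square of side $O(\mu)$. By the Cauchy-Schwarz
inequality it suffices to show, for fixed $k_l$ with $\xi_l\ne0$, that the integral
of $\abs{\omega_i-\omega_j}$ over the admissible $k_i$ is $O(\mu L_iL_j)$.

Integration in $\tau_i$ gives a factor $\min(L_i,L_j)$, and confines
$\Phi(\xi_i)=p_i+p_j$ to an interval of length $O(\max(L_i,L_j))$. Now
$\nabla\Phi=\omega_i-\omega_j$. The level sets of $\Phi$ lie on conics, so they
have length $O(\mu)$ inside the square. The coarea formula then gives
\eqref{trans}.

\subsection{Angular decomposition}
Put $\varsigma=\abs{\omega_0\wedge\omega_1}$. The three products
$\xi_i\wedge\xi_j$ have the same modulus, so
\begin{equation}\label{sine}
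\abs{\omega_0\wedge\omega_2}\approx\varsigma,\qquad
\abs{\omega_1\wedge\omega_2}\approx\varsigma\abs{\xi_0}/\lambda .
\end{equation}
Let $\gamma_0\in[\mu^{-1/2},2\mu^{-1/2})$ be a power of $2$. We split
\eqref{fourier} into the region $\varsigma\le\gamma_0$, where we set
$\gamma=\gamma_0$, and the regions $\gamma/2<\varsigma\le\gamma$ for powers of two
$\gamma\in(\gamma_0,1]$. There are $O(\log(2\lambda))$ regions.

In each region we divide the $\xi_0$-plane into sectors of aperture comparable to
$\gamma$. By \eqref{sine}, this confines $\xi_1$ and $\xi_2$ to double sectors of
aperture $O(\gamma)$, which have bounded overlap. Each sector is covered by
$O(\gamma\mu^{1/2})$ sectors of aperture $\mu^{-1/2}$, so the corresponding piece
of $f_0$ has norm $\lesssim(\gamma/\mu)^{1/2}\norm z_*$. By the Cauchy-Schwarz
inequality over the sectors, \eqref{hhwaves} follows if each localized integral
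satisfies
\begin{equation}\label{local}
\int\abs{\omega_1-\omega_2}\,f_0f_1f_2\lesssim
\Bigl(\frac{\mu\,\mathbf L}{\gamma\lambda}\Bigr)^{1/2}
\norm{f_0}\norm{f_1}\norm{f_2}.
\end{equation}

\subsection{Proof of \eqref{local}}
By \eqref{res} we always have
$\abs{\omega_1-\omega_2}\lesssim(L_{\max}/\lambda)^{1/2}$. If $\gamma=\gamma_0$, we
combine this with \eqref{bern}, where $\mathcal A\lesssim\mu^2\gamma\approx\mu/\gamma$,
and obtain \eqref{local}.

Now let $\gamma>\gamma_0$. Then $\mu>1$, so $\abs{\xi_0}\approx\mu$. Also
$\abs{\omega_0-\omega_j}\gtrsim\gamma$ for $j=1,2$, by \eqref{sine}. If
$L_{\max}=L_2$, we use
$$
\abs{\omega_1-\omega_2}\lesssim\Bigl(\frac{L_2}{\gamma\lambda}\Bigr)^{1/2}
\abs{\omega_0-\omega_1}^{1/2}
$$
and apply \eqref{trans} with $(i,j)=(0,1)$. The case $L_{\max}=L_1$ is symmetric.

Finally let $L_{\max}=L_0$. We claim that
$\abs{\omega_1-\omega_2}\lesssim L_0/(\gamma\lambda)$. If
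$\omega_1\cdot\omega_2<0$, then $L_0\gtrsim\lambda$ by \eqref{res}, and the claim
holds. Otherwise $\abs{\omega_1-\omega_2}\approx\gamma\mu/\lambda$ by \eqref{sine},
while $\mu\gamma^2\lesssim L_0$ by \eqref{res} for the pair $(0,1)$. So the claim
holds again. Hence
$$
\abs{\omega_1-\omega_2}\lesssim\Bigl(\frac{L_0}{\gamma\lambda}\Bigr)^{1/2}
\abs{\omega_1-\omega_2}^{1/2},
$$
and \eqref{trans} with $(i,j)=(1,2)$ gives \eqref{local}. \qed

\begin{thebibliography}{99}

\bibitem{BH} I. Bejenaru and S. Herr, \emph{The cubic Dirac equation: small initial
data in $H^{1/2}(\R^2)$}, Comm. Math. Phys. 343 (2016), 515--562.

\bibitem{Bo} V. Borges, \emph{Modified scattering and asymptotic completeness for a
massive Dirac-wave system in dimension three}, arXiv:2611.18854.

\bibitem{B} N. Bournaveas, \emph{Low regularity solutions of the Dirac Klein-Gordon
equations in two space dimensions}, Comm. Partial Differential Equations 26 (2001),
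1345--1366.

\bibitem{BC} N. Bournaveas and T. Candy, \emph{Global well-posedness for the
massless cubic Dirac equation}, Int. Math. Res. Not. (2016), 6735--6828.

\bibitem{C1} T. Candy, \emph{Bilinear estimates and applications to global
well-posedness for the Dirac-Klein-Gordon equation on $\R^{1+1}$}, J. Hyperbolic
Differ. Equ. 10 (2013), 1--35.

\bibitem{C2} T. Candy, \emph{Multi-scale bilinear restriction estimates for general
phases}, Math. Ann. 375 (2019), 777--843.

\bibitem{CH} T. Candy and S. Herr, \emph{Transference of bilinear restriction
estimates to quadratic variation norms and the Dirac-Klein-Gordon system}, Anal.
PDE 11 (2018), 1171--1240.

\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, \emph{Low regularity global
well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}, Trans.
Amer. Math. Soc. 360 (2008), 4619--4638.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
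\emph{Almost conservation laws and global rough solutions to a nonlinear
Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{DFS1} P. D'Ancona, D. Foschi and S. Selberg, \emph{Null structure and
almost optimal local regularity for the Dirac-Klein-Gordon system}, J. Eur. Math.
Soc. 9 (2007), 877--899.

\bibitem{DFS2} P. D'Ancona, D. Foschi and S. Selberg, \emph{Local well-posedness
below the charge norm for the Dirac-Klein-Gordon system in two space dimensions},
J. Hyperbolic Differ. Equ. 4 (2007), 295--330; arXiv:math/0606587.

\bibitem{D} V. Delgado, \emph{Global solutions of the Cauchy problem for the
(classical) coupled Maxwell-Dirac and other nonlinear Dirac equations in one space
dimension}, Proc. Amer. Math. Soc. 69 (1978), 289--296.

\bibitem{GP} A. Gr\"unrock and H. Pecher, \emph{Global solutions for the
Dirac-Klein-Gordon system in two space dimensions}, Comm. Partial Differential
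Equations 35 (2010), 89--112.

\bibitem{LV} S. Lee and A. Vargas, \emph{Sharp null form estimates for the wave
equation}, Amer. J. Math. 130 (2008), 1279--1326.

\bibitem{Li} J.-Y. Li, \emph{Spinorial div-curl structure and bilinear null-form
estimates for Dirac equations}, arXiv:2608.00477.

\bibitem{S1} S. Selberg, \emph{Global well-posedness below the charge norm for the
Dirac-Klein-Gordon system in one space dimension}, Int. Math. Res. Not. (2007);
arXiv:math/0611719.

\bibitem{S2} S. Selberg, \emph{Bilinear Fourier restriction estimates related to
the 2d wave equation}, Adv. Differential Equations 16 (2011), 667--690.

\bibitem{Tao} T. Tao, \emph{Endpoint bilinear restriction theorems for the cone,
and some sharp null form estimates}, Math. Z. 238 (2001), 215--268.

\bibitem{Tat} D. Tataru, \emph{On global existence and scattering for the wave maps
equation}, Amer. J. Math. 123 (2001), 37--77.

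\bibitem{T} A. Tesfahun, \emph{Global well-posedness of the 1D Dirac-Klein-Gordon
system in Sobolev spaces of negative index}, J. Hyperbolic Differ. Equ. 6 (2009),
631--661; arXiv:0809.1164.

\bibitem{W} T. Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of
Math. 153 (2001), 661--698.

\end{thebibliography}

\end{document}
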